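\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{fact}[theo]{Fact}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\CA}{\mathcal A}
\newcommand{\Liso}{\mathsf L_{\textup{iso}}}
\newcommand{\Piso}{\mathsf P_{\textup{iso}}}
\newcommand{\ind}[1]{\mathbf 1[#1]}

\begin{document}
\title{Linear Diophantine Equations, Flows Modulo 6,\\ and Graph Isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Berkholz and Grohe proved linear lower bounds for two generic approaches to
graph isomorphism: solving the Sherali-Adams equations over the integers, and
searching for a polynomial calculus refutation. We give a short proof of both
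bounds. Each hard graph is a disjoint union of two CFI-type graphs over
$\ZZ_6$, and both bounds come from one counting lemma about flows. The only
imported result is the existence of expanders. Our graphs are uncoloured and can
be chosen 4-regular, and the polynomial calculus bound holds over every field.

The original statement of the Diophantine bound calls the graphs 3-regular.
Its proof does not deliver this property, and we show in an appendix that no
proof can: on 3-regular graphs, a sublinear level already decides isomorphism.
Degree~4 is therefore best possible.
\end{abstract}

\section{Introduction}

A natural way to attack the graph isomorphism problem is to describe the
isomorphisms between two graphs $G,H$ by equations and to pass a relaxation of
these equations to a general-purpose solver. If the relaxation is infeasible,
the graphs are not isomorphic. Such relaxations come with a parameter $\ell$,
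and on graphs with $N$ vertices they have size $N^{O(\ell)}$. The question is how
large $\ell$ has to be for the test to detect all non-isomorphic pairs.

Berkholz and Grohe~\cite{BG} answered this question for two tests that are not
fooled by the classical graphs of Cai, F\"urer, and Immerman~\cite{CFI}. The
first looks for an integral solution to a linear system $\Liso^\ell(G,H)$. The
second looks for a degree-$\ell$ polynomial calculus refutation of a system
$\Piso(G,H)$. Both need $\ell=\Omega(N)$ \cite[Theorems~4.1 and~6.1]{BG}. The
proof of the first bound finds large 2-connected subgraphs in expanders and
builds rational solutions for Tseitin systems from the closure operator of a
matroid. It then carries these solutions through extended group CSPs, a graph
encoding, and an or-construction. The proof of the second bound applies a chain
of low-degree reductions to a theorem of Alekhnovich and Razborov~\cite{AR}.

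We prove both bounds directly on the graphs. For $t\in\ZZ_6$, let $X_t$ be the
conflict graph of the Tseitin system with total charge $t$ on an expander. Our
pair is
\[
  G=X_0\uplus X_1,\qquad H=X_3\uplus X_4 .
\]
The components can be matched in two ways. One changes the charges by $3$, an
element of order two. The other changes them by $\pm2$, which have order three.
In either case, a flow from a fixed vertex of the expander to a vertex $u$ gives
an isomorphism that is defined everywhere except over $u$. To a small partial map
$\pi$ we assign \emph{the number of flows whose isomorphism extends $\pi$}. This
number is the same for all $u$ in the giant component that $\pi$ leaves
untouched, and so the equations can be checked one at a time with a convenient
$u$. The total number of flows is a power of $2$ for one matching and a power of
$3$ for the other, and B\'ezout's identity finishes the proof
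(Section~\ref{sec:dio}). The same sums, applied to characters, give the
polynomial calculus bound (Section~\ref{sec:pc}).

One point of the original statement needs a correction. Theorem~4.1 of~\cite{BG}
asserts that the hard graphs are 3-regular. In its proof, the underlying expander
is 3-regular, but the hard graphs are coloured and have vertices of unbounded
degree. We do not prove the 3-regular assertion, because it is false
(Theorem~\ref{thm:cubic}). We prove the theorem with ``4-regular'' in its place
and with no other change. The graphs $G,H$ above are already regular of constant
degree, and Section~\ref{sec:four} lowers the degree to~4. The lower bounds do
not depend on the appendix.

\subsection*{Related Work}

From \cite{BG} we keep the use of Tseitin systems on expanders and the idea of
combining the primes $2$ and $3$ by B\'ezout's identity. Our disjoint union can
be read as a compressed form of their or-construction, since the residues of
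$0,1,3,4$ modulo $2$ and $3$ are $(0,0),(1,1),(1,0),(0,1)$. Lichter and
Pago~\cite{LP} extended the method to several CSP algorithms, building on the
rational solutions of~\cite{BG}. Gkantzounis~\cite{Gka} combines uniform
distributions on local solutions by B\'ezout's identity to defeat the stronger
cohomological test, with graphs of doubly exponential size. He also remarks that
he has not analysed the passage to 3-regular graphs in~\cite{BG}.

Conflict graphs are due to Feige et al.~\cite{FGLSS}, and Atserias et
al.~\cite{AMRSSV} used those of linear systems as isomorphism instances. For
CFI-graphs over arbitrary finite Abelian groups, see~\cite{LPS}. Moving a defect
along a path inside a giant component is the original idea of~\cite{CFI}; here we
use it as a bijection between sets of flows. The use of characters for polynomial
calculus lower bounds goes back to Buss et al.~\cite{BGIP}. Conneryd, Ghannane,
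and Pang~\cite{CGP} note that \cite{BGIP} gives a bound over all fields for the
CSP of~\cite{LP}, and Chen and Li~\cite{CL} expand isomorphism variables in
characters to obtain bounds for group isomorphism.

The appendix rests on the fact, central to Luks's algorithm~\cite{Luks}, that
edge stabilisers of connected graphs of maximum degree~3 are 2-groups.
Lemma~\ref{lem:orbit} combines sifting~\cite{FHL} with the representation of
products in $p$-groups by low-degree polynomials~\cite{BST}. It is a variant of a
known phenomenon: bounded levels of affine relaxations handle CSPs over nilpotent
groups, as shown by Barto, Kompatscher, and Zhuk (see~\cite{Zhuk}).

\section{Linear Equations and Flows}

\subsection{Equations for Graph Isomorphism}

Graphs are finite, simple, and undirected. A set $\pi\subseteq V(G)\times V(H)$
is a \emph{partial isomorphism} if it is an injective partial map that preserves
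adjacency and non-adjacency. The system $\Liso^\ell(G,H)$ of~\cite{BG} has a
variable $[\pi]$ for each $\pi\subseteq V(G)\times V(H)$ with $|\pi|\le\ell$,
and the equations
\begin{align}
  \textstyle\sum_{y\in V(H)}[\pi\cup\{(x,y)\}]&=[\pi]
     &&\text{for $|\pi|<\ell$ and $x\in V(G)$},\label{eq:row}\\
  \textstyle\sum_{x\in V(G)}[\pi\cup\{(x,y)\}]&=[\pi]
     &&\text{for $|\pi|<\ell$ and $y\in V(H)$},\label{eq:col}\\
  [\pi]&=0&&\text{if $\pi$ is not a partial isomorphism},\label{eq:zero}\\
  [\emptyset]&=1.\label{eq:one}
\end{align}

\subsection{Flows on an Expander}

\begin{fact}[\cite{Bol}]\label{fact:exp}
  There is an $h>0$ such that for all sufficiently large even $n$, some
  3-regular graph on $n$ vertices has at least $h|W|$ edges leaving every set
  $W$ of at most $n/2$ vertices.
\end{fact}

Fix $\ell\ge1$, let $k:=9\ell+3$, and take such a graph $B=(V,E)$ with $hn>2k$
and $n=O(\ell)$. It is connected. Call $F\subseteq E$ \emph{small} if
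$|F|\le k$. For small $F$, the graph $B-F$ has a component with more than $n/2$
vertices, since otherwise summing over the components would give $2|F|\ge hn$.
Let $K(F)$ be the vertex set of this component. Writing $E(v)$ for the three
edges at $v$, we have
\begin{equation}\label{eq:avoid}
  v\notin K(F)\quad\text{whenever }E(v)\subseteq F.
\end{equation}

Orient $B$ arbitrarily and fix a vertex $o\in V$. For a $\ZZ_6$-valued function
$f$ defined at least on $E(v)$, let $\partial f(v)$ be the sum of $f$ over the
edges leaving $v$ minus its sum over the edges entering $v$. Then
$\sum_v\partial f(v)=0$ for all $f\in\ZZ_6^E$. Let $\delta_u\colon V\to\ZZ_6$ be
the indicator function of $u$. A path from $u$ to $u'$ carries a \emph{unit flow}
$z\in\ZZ_6^E$, which vanishes off the path and satisfies
$\partial z=\delta_u-\delta_{u'}$.

\section{CFI-Graphs Modulo 6}\label{sec:graphs}

For $t\in\ZZ_6$ and $v\in V$, let
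\[
  A_t(v):=\{a\colon E(v)\to\ZZ_6\mid \partial a(v)=t\,\delta_o(v)\}.
\]
The graph $X_t$ has the vertices $(v,a)$ with $v\in V$ and $a\in A_t(v)$. We say
that $(v,a)$ lies \emph{over} $v$. Vertices $(v,a)$ and $(w,b)$ are adjacent if
$a$ and $b$ differ on some edge in $E(v)\cap E(w)$. So the 36 vertices over $v$
form a clique, and $X_t$ is a connected 125-regular graph with $36n$ vertices.
We let
\[
  G:=X_0\uplus X_1\qquad\text{and}\qquad H:=X_3\uplus X_4 .
\]

\begin{lem}\label{lem:noniso}
  If $t\ne0$, then $X_t\not\cong X_0$. In particular, $G\not\cong H$.
\end{lem}

\begin{proof}
  The vertices $(v,0)$ form an independent set of size $n$ in $X_0$. An
  independent set of size $n$ in $X_t$ has one vertex over each $v$, and its
  members glue to a function $f\in\ZZ_6^E$ with $\partial f=t\delta_o$. Summing
  over $V$ gives $t=0$. Hence the component $X_0$ of $G$ is isomorphic to no
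  component of $H$.
\end{proof}

Now let $p\in\{2,3\}$. Put $s:=3$ if $p=2$ and $s:=4$ if $p=3$. In both cases,
$s$ generates a subgroup $\Delta\le\ZZ_6$ of order $p$, and
$H=X_s\uplus X_{1-s}$. For $u\in V$, let
\[
  T_u:=\{f\in\Delta^E\mid\partial f=s(\delta_o-\delta_u)\}.
\]
This set contains $s$ times a unit flow from $o$ to $u$. So it is a coset of the
group $Z_p:=\{f\in\Delta^E\mid\partial f=0\}$, whose order is a power of $p$.

Every $f\in\Delta^E$ defines a partial map $\theta_f$ from $G$ to $H$. Over each
$v$ with $\partial f(v)=s\delta_o(v)$, it acts by
\[
  (v,a)\mapsto(v,a+f|_{E(v)})\ \text{ from $X_0$ to $X_s$},\qquad
  (v,a)\mapsto(v,a-f|_{E(v)})\ \text{ from $X_1$ to $X_{1-s}$}.
\]
Over all other $v$ it is undefined.

\begin{lem}\label{lem:shift}
  \begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
  \item $\theta_f$ is a partial isomorphism.
  \item If $x$ or $y$ lies over $v$, then whether $(x,y)\in\theta_f$ depends
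    only on $f|_{E(v)}$.
  \item If $f\in T_u$, then every vertex of $G$ not over $u$ has an image under
    $\theta_f$, and every vertex of $H$ not over $u$ has a preimage.
  \end{enumerate}
\end{lem}

\begin{proof}
  Translations are bijective and do not change whether two functions agree on an
  edge. This gives (a), and (b) is clear from the definition. For (c), note that
  $f\in T_u$ satisfies $\partial f(v)=s\delta_o(v)$ for all $v\neq u$.
\end{proof}

The following counting lemma drives both lower bounds.

\begin{lem}\label{lem:count}
  Let $g$ be a function from $\Delta^E$ to a ring such that $g(f)$ depends only
  on $f|_F$, for a small set $F$. Then
  \[
    \Psi(g):=\sum_{f\in T_u}g(f),\qquad\text{where }u\in K(F),
  \]
  depends neither on the choice of $u$ nor on the choice of $F$.
\end{lem}

\begin{proof}
  For $u,u'\in K(F)$, let $z$ be the unit flow on a path from $u$ to $u'$ in
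  $B-F$. Then $f\mapsto f+sz$ is a bijection from $T_u$ to $T_{u'}$ that does not
  change $f|_F$. So $u$ and $u'$ give the same sum. If $F'$ is another possible
  choice, then $K(F)$ and $K(F')$ have a common vertex, because each contains
  more than half of $V$.
\end{proof}

\section{The Lower Bound for Linear Diophantine Equations}\label{sec:dio}

\begin{theo}\label{thm:dio}
  For each $\ell\ge1$, there is a pair of non-isomorphic uncoloured regular
  graphs $G,H$ with $O(\ell)$ vertices for which $\Liso^\ell(G,H)$ is solvable
  over $\ZZ$.
\end{theo}

\begin{proof}
  Take $G,H$ from Section~\ref{sec:graphs}, and let $p\in\{2,3\}$. For
  $|\pi|\le\ell$, define $g_\pi\colon\Delta^E\to\ZZ$ by $g_\pi(f):=1$ if
  $\pi\subseteq\theta_f$ and $g_\pi(f):=0$ otherwise. By
  Lemma~\ref{lem:shift}(b), $g_\pi$ depends on at most $3|\pi|$ edges. So we can
  define the integer
  \[
    \Phi_p(\pi):=\Psi(g_\pi).
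  \]
  Then $\Phi_p(\emptyset)=|Z_p|$, and $\Phi_p$ satisfies \eqref{eq:zero} by
  Lemma~\ref{lem:shift}(a).

  To check \eqref{eq:row}, let $|\pi|<\ell$ and let $x\in V(G)$ lie over $v$. Let
  $F$ consist of $E(v)$ and the edges on which $g_\pi$ depends. Then $F$ is
  small, and all functions $g_{\pi\cup\{(x,y)\}}$ depend only on $F$. Pick
  $u\in K(F)$. By \eqref{eq:avoid} we have $u\ne v$, so for every $f\in T_u$ there
  is exactly one $y$ with $(x,y)\in\theta_f$. Hence
  \[
    \sum_y\Phi_p(\pi\cup\{(x,y)\})
    =\sum_{f\in T_u}\sum_y g_{\pi\cup\{(x,y)\}}(f)
    =\sum_{f\in T_u}g_\pi(f)=\Phi_p(\pi).
  \]
  Exchanging the roles of $x$ and $y$ gives \eqref{eq:col}.

  Thus $\Phi_2$ and $\Phi_3$ both satisfy the homogeneous equations
  \eqref{eq:row}--\eqref{eq:zero}. Since $|Z_2|$ is a power of $2$ and $|Z_3|$ is
  a power of $3$, there are $\alpha,\beta\in\ZZ$ with
  $\alpha|Z_2|+\beta|Z_3|=1$. Then $\alpha\Phi_2+\beta\Phi_3$ also satisfies
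  \eqref{eq:one}.
\end{proof}

\section{The Lower Bound for Polynomial Calculus}\label{sec:pc}

The system $\Piso(G,H)$ has variables $[x\mapsto y]$ for $x\in V(G)$ and
$y\in V(H)$. Its \emph{linear axioms} are $\sum_y[x\mapsto y]-1$ for each $x$ and
$\sum_x[x\mapsto y]-1$ for each $y$. Its \emph{quadratic axioms} are
$[x\mapsto y][x'\mapsto y']$ whenever $\{(x,y),(x',y')\}$ is not a partial
isomorphism; we also include all $[x\mapsto y]^2-[x\mapsto y]$. A
\emph{polynomial calculus refutation} over a field $\FF$ derives $1$ from the
axioms by linear combinations and multiplications by a variable. Its
\emph{degree} is the largest degree of a line.

\begin{theo}\label{thm:pc}
  For the graphs $G,H$ of Theorem~\ref{thm:dio} and every field $\FF$, the system
  $\Piso(G,H)$ has no polynomial calculus refutation of degree at most $\ell$
  over $\FF$.
\end{theo}

We may assume that $\FF$ is algebraically closed. Choose $p\in\{2,3\}$ different
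from its characteristic, so that $|Z_p|\ne0$ in $\FF$. The \emph{support} of a
character $\chi\colon\Delta^E\to\FF^\times$ is the set of edges on which it
depends, and its \emph{weight} is the size of the support. The characters with
support in $F$ form a basis of the functions $\Delta^E\to\FF$ that depend only on
$F$.

Let $\CA_m$ be the span of the characters of weight at most $m$. We extend $\Psi$
linearly from the characters of weight at most $k$ to $\CA_k$. On a function that
depends only on a small set $F$, this agrees with Lemma~\ref{lem:count}, because
all characters in its expansion can be summed over the same $T_u$. Call
$g\in\CA_{3\ell}$ \emph{null} if $\Psi(g\chi)=0$ for all characters $\chi$ of
weight at most $3\ell$.

\begin{lem}\label{lem:null}
  If $g$ is null, then $\Psi(g\chi)=0$ for all characters $\chi$ of weight at
  most $3\ell+3$.
\end{lem}

\begin{proof}
  Write $g=\sum_ic_i\psi_i$ with characters $\psi_i$ of weight at most $3\ell$.
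  We may assume that $\Psi(\psi_j\chi)\ne0$ for some $j$. A character that is
  non-trivial on $Z_p$ sums to zero over every coset of $Z_p$. Hence
  $\eta:=\psi_j\chi$ is trivial on $Z_p$, and so it is constant on each $T_u$.

  For each $i$, the union $F$ of the supports of $\psi_i,\psi_j,\chi$ is small.
  Summing $\psi_i\chi=\eta\cdot\psi_i\psi_j^{-1}$ over $T_u$, for some
  $u\in K(F)$, gives
  \[
    |Z_p|\,\Psi(\psi_i\chi)=\Psi(\eta)\,\Psi(\psi_i\psi_j^{-1}).
  \]
  By linearity, $|Z_p|\,\Psi(g\chi)=\Psi(\eta)\,\Psi(g\psi_j^{-1})$, and this is
  $0$ because $g$ is null.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pc}]
  For a polynomial $q$, let $\hat q(f)$ be its value when $[x\mapsto y]$ is set
  to $1$ for $(x,y)\in\theta_f$ and to $0$ otherwise. By
  Lemma~\ref{lem:shift}(b), $\hat q\in\CA_{3\deg q}$. We show by induction that
  $\hat q$ is null for every line $q$ of a derivation of degree at most $\ell$.

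  If $q$ is a quadratic axiom, then $\hat q=0$ by Lemma~\ref{lem:shift}(a). If
  $q$ is the linear axiom of a vertex over $v$, then $\hat q$ depends only on
  $E(v)$ and vanishes on $T_u$ for all $u\ne v$, by Lemma~\ref{lem:shift}. So
  $\hat q$ is null by \eqref{eq:avoid}. Linear combinations of null functions are
  null. Finally, suppose that $\hat q$ is null and $\xi$ is a variable. If $\chi$
  has weight at most $3\ell$, then $\hat\xi\chi\in\CA_{3\ell+3}$, and
  Lemma~\ref{lem:null} gives $\Psi(\hat q\hat\xi\chi)=0$.

  Since $\Psi(1)=|Z_p|\ne0$, the constant $1$ is not null and cannot be derived.
\end{proof}

\section{Graphs of Degree Four}\label{sec:four}

\begin{theo}\label{thm:four}
  The graphs in Theorems~\ref{thm:dio} and~\ref{thm:pc} can be chosen 4-regular.
\end{theo}

\begin{proof}
  For $e\in E(v)$ and $c\in\ZZ_6$, call the six-element set
  $\{a\in A_t(v)\mid a(e)=c\}$ the \emph{block} $(v,e,c)$. It splits into three
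  \emph{pairs} $\{a,a'\}$, where $a'$ arises from $a$ by adding $3$ on both edges
  of $E(v)\setminus\{e\}$. We define a graph $Y_t$ whose vertices over $v$ are
  the elements of $A_t(v)$, these pairs, and these blocks. Each pair is joined to
  its two elements and to its block. For $e=vw$, the blocks $(v,e,c)$ and
  $(w,e,c)$ are joined by an edge, called a \emph{link}.

  Blocks have degree~4, and all other vertices have degree~3. The part over $v$
  is bipartite. It is also connected, because two of its blocks with different
  edges $e$ always share an element. The links form a matching, so $Y_t$ has no
  triangles.

  Now take two copies of $Y_t$. For each vertex $y$ of degree~3, add a $K_5$ with
  one edge removed, and join the two ends of that edge to the two copies of $y$,
  one to each. The new vertices lie over the same $v$ as $y$. The resulting graph
  $\tilde Y_t$ is connected and 4-regular, and it has $O(n)$ vertices. Let
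  $\tilde G:=\tilde Y_0\uplus\tilde Y_1$ and
  $\tilde H:=\tilde Y_3\uplus\tilde Y_4$.

  The graph $\tilde Y_t$ determines $X_t$ up to isomorphism. Indeed, deleting all
  vertices on triangles leaves two copies of $Y_t$. In $Y_t$, the blocks are the
  vertices of degree~4, the links are the edges between them, and the elements
  are the vertices that are neither blocks nor adjacent to blocks. Deleting the
  links leaves the parts over the individual $v$ as components. Two elements in
  linked parts have distance at least~5, with equality precisely if they agree
  on the common edge. So two distinct elements are adjacent in $X_t$ if and only
  if they lie in the same part, or lie in linked parts at distance more than~5.
  Lemma~\ref{lem:noniso} now gives $\tilde G\not\cong\tilde H$.

  The translation by $\pm f|_{E(v)}$ that defines $\theta_f$ over $v$ maps pairs
  to pairs, and it maps the block $(v,e,c)$ to the block $(v,e,c\pm f(e))$. It
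  therefore respects links. We apply it in both copies and move each added $K_5$
  along with its vertex $y$. The resulting maps from $\tilde G$ to $\tilde H$
  satisfy Lemma~\ref{lem:shift}, which is all that Sections~\ref{sec:dio}
  and~\ref{sec:pc} use about them.
\end{proof}

\begin{thebibliography}{99}\small\setlength{\itemsep}{0pt}
\bibitem{AR} M.~Alekhnovich and A.~Razborov. Lower bounds for polynomial
  calculus: non-binomial case. \emph{FOCS}, 2001.
\bibitem{AMRSSV} A.~Atserias, L.~Man\v{c}inska, D.~Roberson, R.~\v{S}\'amal,
  S.~Severini, and A.~Varvitsiotis. Quantum and non-signalling graph
  isomorphisms. \emph{J. Combin. Theory Ser. B} 136, 2019.
\bibitem{BST} D.~Barrington, H.~Straubing, and D.~Th\'erien. Non-uniform automata
  over groups. \emph{Inform. and Comput.} 89, 1990.
\bibitem{BG} C.~Berkholz and M.~Grohe. Linear Diophantine equations, group CSPs,
  and graph isomorphism. \emph{SODA}, 2017. Theorem numbers refer to
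  arXiv:1607.04287.
\bibitem{Bol} B.~Bollob\'as. The isoperimetric number of random regular graphs.
  \emph{European J. Combin.} 9, 1988.
\bibitem{BGIP} S.~Buss, D.~Grigoriev, R.~Impagliazzo, and T.~Pitassi. Linear gaps
  between degrees for the polynomial calculus modulo distinct primes.
  \emph{J. Comput. System Sci.} 62, 2001.
\bibitem{CFI} J.~Cai, M.~F\"urer, and N.~Immerman. An optimal lower bound on the
  number of variables for graph identification. \emph{Combinatorica} 12, 1992.
\bibitem{CL} M.~Chen and G.~Li. A tight dimension bound for counting
  Weisfeiler--Leman on finite groups. arXiv:2612.27922, 2026.
\bibitem{CGP} J.~Conneryd, Y.~Ghannane, and S.~Pang. Lower bounds for CSP
  hierarchies through ideal reduction. \emph{SODA}, 2026. arXiv:2511.17272.
\bibitem{FGLSS} U.~Feige, S.~Goldwasser, L.~Lov\'asz, S.~Safra, and M.~Szegedy.
  Interactive proofs and the hardness of approximating cliques.
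  \emph{J. ACM} 43, 1996.
\bibitem{FHL} M.~Furst, J.~Hopcroft, and E.~Luks. Polynomial-time algorithms for
  permutation groups. \emph{FOCS}, 1980.
\bibitem{Gka} A.~Gkantzounis. Cohomological $k$-equivalence does not capture
  graph isomorphism. arXiv:2611.26672, 2026.
\bibitem{LP} M.~Lichter and B.~Pago. Limitations of affine integer relaxations
  for solving constraint satisfaction problems. arXiv:2407.09097, 2024.
\bibitem{LPS} M.~Lichter, B.~Pago, and T.~Seppelt. Limitations of game comonads
  via homomorphism indistinguishability. arXiv:2308.05693, 2023.
\bibitem{Luks} E.~Luks. Isomorphism of graphs of bounded valence can be tested in
  polynomial time. \emph{J. Comput. System Sci.} 25, 1982.
\bibitem{Zhuk} D.~Zhuk. Universal algorithms for the constraint satisfaction
  problem. arXiv:2612.39321, 2026.
\end{thebibliography}

\appendix
\section{Graphs of Degree Three}

This appendix shows that 4 cannot be replaced by 3 in the Diophantine bound. We
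allow vertex and edge colours here, and partial isomorphisms must preserve them.
The notation is independent of Sections~\ref{sec:graphs}--\ref{sec:four}.

\begin{theo}\label{thm:cubic}
  For every integer $r\ge1$ there is a constant $c_r$ with the following
  property. Let $G,H$ be 3-regular graphs, let $N:=|V(G)|$, and let
  $\ell\ge 2N/r+c_r$. If $\Liso^\ell(G,H)$ has an integral solution, then
  $G\cong H$.
\end{theo}

Given a constant $C$, take $r\ge4C$. For $\ell\ge2c_r$, the theorem rules out
non-isomorphic 3-regular graphs with at most $C\ell$ vertices whose level-$\ell$
system has an integral solution.

We first show that orbits of 2-groups are cut out by polynomials of low degree.
We write $\ind{\cdot}$ for the truth value of a statement. A function on a
product $\Omega=\prod_\kappa\Omega_\kappa$ of finite sets has \emph{degree} at
most $d$ if it is a polynomial over $\FF_2$ of degree at most $d$ in the
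functions $x\mapsto\ind{x_\kappa=y}$.

\begin{lem}\label{lem:orbit}
  Let a finite 2-group $P$ act on finitely many sets $\Omega_\kappa$ of size at
  most $b$, and hence on their product $\Omega$. If $\omega,\omega'\in\Omega$ lie
  in different orbits, then some $q\colon\Omega\to\FF_2$ of degree at most $b^b$
  vanishes on $P\omega$ and has $q(\omega')=1$.
\end{lem}

\begin{proof}
  Since $P$ is a 2-group, for each $\kappa$ there is a chain
  $P=P^0_\kappa\ge P^1_\kappa\ge\dots\ge P^b_\kappa$ that ends in the stabiliser
  of $\omega_\kappa$ and has all indices at most~2. Let
  $P^j:=\bigcap_\kappa P^j_\kappa$.

  Fix $j\in\{1,\dots,b\}$ and put
  $\lambda_\kappa(x):=\ind{x_\kappa\notin P^j_\kappa\omega_\kappa}$, a function of
  degree at most~1. On $P^{j-1}$, the map
  $g\mapsto(\lambda_\kappa(g\omega))_\kappa$ is a homomorphism to an
  $\FF_2$-vector space, with kernel $P^j$. Choose $g_1,\dots,g_m\in P^{j-1}$
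  whose images form a basis of its image in reduced echelon form, with pivot
  positions $\kappa_1,\dots,\kappa_m$. Define $R_j\colon\Omega\to\Omega$ by
  \[
    R_j(x):=g_1^{t_1}\cdots g_m^{t_m}x,\qquad
    \text{where }t_i:=\lambda_{\kappa_i}(x)\in\{0,1\}.
  \]
  Then $R_j$ maps each $P$-orbit into itself. If $x=g\omega$ with
  $g\in P^{j-1}$, then $g_1^{t_1}\cdots g_m^{t_m}$ and $g$ have the same image
  under the homomorphism, and therefore $R_j(x)\in P^j\omega$.

  The module $\FF_2[\Omega_\kappa]$ has dimension at most $b$, and its
  composition factors are trivial because $P$ is a 2-group. So any product of $b$
  operators of the form $g-1$ vanishes on it. In this module,
  \[
    R_j(x)_\kappa=\bigl(1+t_1(g_1-1)\bigr)\cdots\bigl(1+t_m(g_m-1)\bigr)
    \sum_{y\in\Omega_\kappa}\ind{x_\kappa=y}\,y .
  \]
  Expanding the product shows that each $\ind{R_j(x)_\kappa=y}$ has degree at
  most $b$.

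  The map $R:=R_b\circ\dots\circ R_1$ sends all of $P\omega$ to $\omega$, while
  $R(\omega')\in P\omega'$ differs from $\omega$ in some coordinate $\kappa$. Take
  $q(x):=1+\ind{R(x)_\kappa=\omega_\kappa}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
  A ball of radius $2r$ in a 3-regular graph has at most $m:=3\cdot4^r$ vertices.
  Let $b:=2(m!)^2$, $d:=b^b$, and $c_r:=2dm$. Let $\Phi$ be an integral solution.
  Repeated use of \eqref{eq:row} gives
  \begin{equation}\label{eq:marg}
    \Phi(\pi)=\sum_{\rho\colon U\to V(H)}\Phi(\pi\cup\rho)
    \qquad\text{for $U\subseteq V(G)$ with $|\pi|+|U|\le\ell$}.
  \end{equation}
  If a partial isomorphism is defined on a vertex and its three neighbours, it
  maps these neighbours onto all neighbours of the image. So it maps every ball
  inside its domain onto the ball of the same radius around the image of the
  centre, and every component inside its domain onto a component.

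  \smallskip\noindent\emph{Step 1: small components.}
  Suppose that $\Phi(\{(x,y)\})\ne0$ and that the component of $x$ has at most $r$
  vertices. By \eqref{eq:marg} and \eqref{eq:zero}, it is isomorphic to the
  component of $y$. The same holds with $x$ and $y$ exchanged. Hence the matrix
  $\Phi(\{(x,y)\})$ is block diagonal, with one block for each isomorphism type of
  components of size at most $r$ and one block for all larger components. All row
  and column sums are~1, so every block is square.

  Thus $G$ and $H$ have the same components of size at most $r$, counted with
  multiplicity, and the unions $G',H'$ of their larger components have equally
  many vertices. It suffices to find a partial isomorphism with domain $V(G')$,
  as it must map $G'$ onto $H'$.

  \smallskip\noindent\emph{Step 2: reduction to a 2-group.}
  Let $S\subseteq V(G')$ be a maximal set with pairwise distances greater than
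  $2r$. The balls of radius $r$ around its members are disjoint and have more
  than $r$ vertices each, so $|S|\le N/r$. The balls $U_i$ of radius $2r$ around
  the vertices $i\in S$ cover $G'$. Choose a neighbour $i'$ of each $i\in S$. By
  \eqref{eq:marg} and \eqref{eq:one}, there is a map $\pi_0$ with domain
  $\{i,i'\mid i\in S\}$ such that $\Phi(\pi_0)$ is odd.

  Let $\Lambda_i$ be the group of automorphisms of $G[U_i]$ that fix $i$ and
  $i'$. If an element of odd order fixes a vertex and one of its neighbours, it
  also fixes the at most two other neighbours. By connectivity, every element of
  odd order is trivial. Hence $P:=\prod_{i\in S}\Lambda_i$ is a 2-group.

  By \eqref{eq:marg}, some partial isomorphism $\rho_i$ with domain $U_i$ agrees
  with $\pi_0$ on $i$ and $i'$. All such partial isomorphisms have the same ball
  as their image, so they are exactly the maps $\rho_ig_i$ with
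  $g_i\in\Lambda_i$.

  The \emph{type} of a pair of vertices records whether they are equal, whether
  they are adjacent, and the colours involved. For $i,j\in S$, define two tables
  indexed by $U_i\times U_j$. Let $\omega_{ij}(x,y)$ be the type of $(x,y)$ in
  $G$, and let $\omega'_{ij}(x,y)$ be the type of $(\rho_ix,\rho_jy)$ in $H$. The
  group $P$ acts on such tables by $(g\tau)(x,y):=\tau(g_i^{-1}x,g_j^{-1}y)$. Let
  $\Omega_{ij}$ be the union of the orbits of $\omega_{ij}$ and $\omega'_{ij}$,
  so that $|\Omega_{ij}|\le b$. For $J\subseteq S$ and $g\in P$,
  \begin{equation}\label{eq:glue}
    \bigcup_{i\in J}\rho_ig_i\text{ is a partial isomorphism}
    \iff g\omega_{ij}=\omega'_{ij}\text{ for all }i,j\in J .
  \end{equation}
  It remains to show that $\omega'=(\omega'_{ij})$ lies in the orbit of
  $\omega=(\omega_{ij})$.

  \smallskip\noindent\emph{Step 3: a linear functional.}
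  For $J\subseteq S$ with $|J|\le2d$ and
  $\gamma\in\prod_{i\in J}\Lambda_i$, let
  \[
    \mu_J(\gamma):=\Phi\Bigl(\pi_0\cup\bigcup_{i\in J}\rho_i\gamma_i\Bigr)\bmod2 .
  \]
  The argument of $\Phi$ has size at most $2N/r+2dm\le\ell$. We have
  $\mu_\emptyset=1$. By \eqref{eq:marg} and \eqref{eq:zero}, summing $\mu_J$ over
  the coordinates outside a subset $I\subseteq J$ gives $\mu_I$.

  The products $g\mapsto\prod_{i\in I}\ind{g_i=\gamma_i}$, with $I\subseteq S$ and
  all $\gamma_i\ne1$, form a basis of the functions $P\to\FF_2$. Those with
  $I\subseteq J$ span the functions that depend only on $g|_J$. Let $L$ be the
  linear functional that takes the value $\mu_I(\gamma)$ on such a product if
  $|I|\le2d$, and $0$ otherwise. Then
  $L(\varphi)=\sum_\gamma\mu_J(\gamma)\varphi(\gamma)$ whenever $|J|\le2d$ and
  $\varphi$ depends only on $g|_J$.

  Let $q$ be a monomial of degree at most $d$ on $\prod_{i,j}\Omega_{ij}$. It
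  reads only coordinates in $J\times J$, for some $J$ with $|J|\le2d$. The
  function $g\mapsto q(g\omega)$ depends only on $g|_J$. By \eqref{eq:zero} and
  \eqref{eq:glue}, it equals $q(\omega')$ wherever $\mu_J$ is non-zero. Since the
  values of $\mu_J$ sum to~1,
  \[
    L\bigl(g\mapsto q(g\omega)\bigr)=q(\omega').
  \]
  By linearity, this holds for all $q$ of degree at most $d$. If $\omega'$ were
  outside $P\omega$, the function $q$ from Lemma~\ref{lem:orbit} would make the
  left side $0$ and the right side~$1$. So $\omega'\in P\omega$, and
  \eqref{eq:glue} with $J=S$ gives the required partial isomorphism.
\end{proof}

\end{document}
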